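# A counting proof of the rough Kipnis–Varadhan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deuschel, Orenshtein and Perkowski proved that, under the Kipnis–Varadhan resolvent condition, additive functionals of a stationary Markov process converge in the $p$-variation rough path topology to a Brownian rough path with an area correction. We give a short proof of the full theorem, including the classical invariance principle for the path itself. One counting lemma, proved with the Itô isometry, both bounds the $p$-variation and controls the error in identifying the limit. The proof uses no Lépingle or Burkholder–Davis–Gundy inequality and no Young or sewing argument.

## 1. Introduction

### The theorem

Let $X$ be a stationary càdlàg Markov process with values in a Polish space and marginal law $\pi$. Assume that its semigroup $(P_t)$ is strongly continuous on $L^2(\pi)$, that the kernel of its generator $L$ consists of the constants, and that $L$ and $L^*$ have a common core $\mathcal C$. Put $L_S=(L+L^*)/2$ and $L_A=(L-L^*)/2$.

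Functions may be $\mathbb R^d$-valued, with operators acting coordinatewise. We write $|\cdot|$ for the Euclidean norm of a vector or matrix and $\|\cdot\|$ for the norm of $L^2(\pi)$.

Let $\mathcal H^1$ be the Hilbert space obtained from $\mathcal C$ and the form $\langle u,v\rangle_1=-\pi(u\cdot L_Sv)$ by quotienting and completing. For $G\in L^2(\pi)$ put
$$\|G\|_{-1}=\sup\{\pi(G\cdot u):u\in\mathcal C,\ \|u\|_1\le1\}.$$
Since $\mathcal C$ is a core and $\|u\|_1^2\le\|u\|\|Lu\|$, each $u\in D(L)$ defines an element of $\mathcal H^1$. For such $u$, and $\|G\|_{-1}<\infty$,
$$\|u\|_1^2=-\pi(u\cdot Lu),\qquad |\pi(G\cdot u)|\le\|G\|_{-1}\|u\|_1. \tag{1}$$

For a function $\Xi$ on $\{0\le s\le t\le T\}$, put
$$V_p(\Xi)=\sup_{t_0<\dots<t_k}\Big(\sum_i|\Xi_{t_{i-1},t_i}|^p\Big)^{1/p},\qquad V_\infty(\Xi)=\sup_{s\le t}|\Xi_{s,t}|.$$
A path $x$ is viewed as such a function through $x_{s,t}=x_t-x_s$. We consider continuous pairs $\mathbf x=(x,\mathbb X)$ with $x_0=0$ that satisfy Chen's relation $\mathbb X_{s,t}=\mathbb X_{0,t}-\mathbb X_{0,s}-x_s\otimes x_{s,t}$. The $p$-variation distance between two pairs is $V_p(x-x')+V_{p/2}(\mathbb X-\mathbb X')$.

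**Theorem** ([DOP, Theorem 3.3]). *Let $F\in L^2(\pi;\mathbb R^d)$ satisfy $\kappa:=\|F\|_{-1}<\infty$, and put $\Phi_\lambda=(\lambda-L)^{-1}F$. Suppose that, for some $\Phi\in\mathcal H^1$,*
$$\sqrt\lambda\,\|\Phi_\lambda\|+\|\Phi_\lambda-\Phi\|_1\longrightarrow0\qquad(\lambda\downarrow0). \tag{2}$$
*Then $\Gamma=\lim_{\lambda\downarrow0}\pi(\Phi_\lambda\otimes L_A\Phi_\lambda)$ exists. Define $\mathbf Z^n=(Z^n,\mathbb Z^n)$ by*
$$Z^n_t=\frac1{\sqrt n}\int_0^{nt}F(X_r)\,dr,\qquad \mathbb Z^n_{s,t}=\int_s^tZ^n_{s,r}\otimes dZ^n_r.$$
*For every $T>0$ and $p>2$, $\mathbf Z^n$ converges in law in the $p$-variation topology on $[0,T]$ to $\mathbf B=(B,\mathbb B)$. Here $B$ is a Brownian motion with covariance matrix $\Sigma=(2\langle\Phi^i,\Phi^j\rangle_1)_{i,j}$, and*
$$\mathbb B_{0,t}=\int_0^tB_r\otimes\circ\,dB_r+t\Gamma.$$

Since $\Phi_\lambda$ need not lie in $D(L^*)$, the expression $\pi(u\otimes L_Au)$ is understood as $\frac12\pi(u\otimes Lu-Lu\otimes u)$. The two agree on $D(L)\cap D(L^*)$.

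### Earlier proofs

The convergence of $Z^n$ is due to Kipnis and Varadhan [KV] in the reversible case. For the present setting see [KLO, Theorem 2.33].

The proof in [DOP] starts from that result. Its technical core is a $p$-variation estimate for Itô integrals [DOP, Proposition 3.13]. That estimate combines Lépingle's inequality, a control function built from approximations at all scales, Young's point-removal argument, and an optimisation over the scale. The proof also uses an iterated Kipnis–Varadhan inequality, a separate tightness argument for $\mathbb Z^n$ in the uniform topology, and the Kurtz–Protter theorem [KP].

Friz and Zorin-Kranich [FZK] later proved a sharper and much more general variation estimate. It can replace Proposition 3.13, but this moves the difficulty into their theorem. Bäumler, Berger, Orenshtein and Slowik [BBOS] give a streamlined treatment of random conductance models, which are reversible, using Lépingle and martingale-transform inequalities. Engel, Friz and Orenshtein [EFO] derive the formula for $\Gamma$ simply, assuming convergence. I know of no other proof of the general theorem.

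### What is new

The theorem is that of [DOP]; the contribution is the proof.

1. As in [DOP], we freeze the integrand of an Itô integral between its oscillation times. The hard part there is to estimate the integral over intervals containing many such times. We never estimate it on those intervals. We only count them, and there are no more of them than there are oscillation times (Lemma 1(b)).
2. The resulting inequality (Proposition 3) has two free thresholds. Equal thresholds give the $p$-variation bound. Unequal thresholds show that a uniformly small additive functional has a small integral against $Z^n$.
3. This second consequence lets us send $\lambda$ to zero arbitrarily slowly. The area correction then comes directly from Birkhoff's theorem, and no separate tightness proof for $\mathbb Z^n$ is needed.

The other ideas are known. Deriving variation bounds from jump counts goes back to Pisier–Xu [PX] and Bourgain [Bo]. For iterated integrals of martingales see [FV, CF, KZK]. Freezing an integrand at its oscillation times appears in Bichteler [Bic]. The forward–backward decomposition is due to Lyons and Zheng [LZ]. Its use for $\mathbb Z^n$, and the integration by parts in Section 4, follow [DOP]. Everything needed from these works is proved below.

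Besides elementary Itô calculus, Doob's inequality, Birkhoff's theorem, and basic facts on Markov processes and weak convergence, we quote one result.

**Martingale invariance principle.** *If $M$ is a square-integrable càdlàg martingale with $M_0=0$ and stationary ergodic increments, then $n^{-1/2}M_{n\,\cdot}$ converges in law in Skorokhod space to a Brownian motion with covariance $\mathbb E[M_1\otimes M_1]$.* This is [EK, Theorem 7.1.4], with Birkhoff's theorem applied to the bracket.

We let $n\to\infty$ along an arbitrary sequence of positive reals. By scaling, we may then take $T=1$.

## 2. The counting lemma

Let $N_\delta(\Xi)$ be the supremum of the sizes of families of non-overlapping intervals $[s,t]\subset[0,1]$ with rational endpoints and $|\Xi_{s,t}|>\delta$. Rational endpoints let us use identities that hold almost surely for each fixed $(s,t)$. For continuous $\Xi$ the restriction makes no difference, and $N_\delta(\Xi)=0$ exactly when $V_\infty(\Xi)\le\delta$.

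The count is invariant under time reversal, and
$$N_{\alpha+\beta}(\Xi+\Xi')\le N_\alpha(\Xi)+N_\beta(\Xi'),\qquad N_{\alpha\beta}(\Xi\otimes\Xi')\le N_\alpha(\Xi)+N_\beta(\Xi'). \tag{3}$$
Write $I(Y,M)_{s,t}=\int_s^tY_{s,r}\otimes dM_r$.

**Lemma 1.** *Let $M$ be a càdlàg martingale on $[0,1]$ with $M_0=0$ and $v=\mathbb E|M_1|^2<\infty$. Let $Y$ be continuous and adapted, and let $\alpha,\beta>0$. Then:*

*(a) $\mathbb EN_\beta(M)\le4v/\beta^2$.*

*(b) $N_{4\alpha\beta}(I(Y,M))\le N_\alpha(Y)+\xi$ for a random variable $\xi\ge0$ with $\mathbb E\xi\le8v/\beta^2$.*

*Proof.* (a) Put $\sigma_0=0$ and $\sigma_{k+1}=\inf\{t>\sigma_k:|M_{\sigma_k,t}|>\beta/2\}$, with $\inf\emptyset=\infty$. If $(s,t]$ contains no $\sigma_k$, then $|M_{s,t}|\le\beta$. Hence
$$N_\beta(M)\le\#\{k\ge1:\sigma_k\le1\}\le\frac4{\beta^2}\sum_{k\ge0}|M_{\sigma_k\wedge1,\sigma_{k+1}\wedge1}|^2.$$
The sum has expectation at most $v$, by orthogonality of martingale increments.

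(b) Put $\tau_0=0$ and $\tau_{k+1}=\inf\{t>\tau_k:|Y_{\tau_k,t}|\ge2\alpha\}$. At most $N_\alpha(Y)$ of the times $\tau_1,\tau_2,\dots$ are finite. Define
$$H_r=Y_{\tau_k,r}\quad\text{for }\tau_k<r\le\tau_{k+1},\qquad K=\frac1{2\alpha}\int_0^\cdot H_r\otimes dM_r.$$
Since $|H|\le2\alpha$, the Itô isometry shows that $K$ is a martingale with $\mathbb E|K_1|^2\le v$.

In a family of non-overlapping intervals, at most $N_\alpha(Y)$ contain some $\tau_k$ in their interior. Each of the others satisfies $[s,t]\subset[\tau_k,\tau_{k+1}]$ for some $k$, and then
$$|I(Y,M)_{s,t}|=|2\alpha K_{s,t}-Y_{\tau_k,s}\otimes M_{s,t}|\le2\alpha\big(|K_{s,t}|+|M_{s,t}|\big).$$
Take $\xi=N_\beta(K)+N_\beta(M)$ and apply (a). ∎

## 3. Counting for additive functionals

Extend $X$ to a stationary process indexed by $\mathbb R$. It is ergodic, because $\ker L$ consists of the constants. The reversed process $\hat X_r=X_{(n-r)-}$, $r\ge0$, is a stationary ergodic Markov process with generator $L^*$, and its law does not depend on $n$. The words *forward* and *backward* refer to the usual augmentations of the natural filtrations of $(X_{nt})_{t\ge0}$ and $(\hat X_{nt})_{t\ge0}$.

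For $G\in L^2(\pi)$ and $u\in D(L)$, put
$$S^n(G)_t=\frac1{\sqrt n}\int_0^{nt}G(X_r)\,dr,\qquad M^n(u)_t=\frac{u(X_{nt})-u(X_0)}{\sqrt n}-S^n(Lu)_t. \tag{4}$$
By Dynkin's formula $M^n(u)$ is a forward martingale, and we take its càdlàg modification. It satisfies
$$\mathbb E|M^n(u)_t|^2=2t\|u\|_1^2. \tag{5}$$
Indeed, the left side is linear in $t$, because the increments are stationary and orthogonal. As $t\downarrow0$, it equals $\frac2n\pi(u\cdot(u-P_{nt}u))+o(t)=2t\|u\|_1^2+o(t)$.

By (5) and Doob's inequality, $u\mapsto M^n(u)$ extends to all of $\mathcal H^1$. The same construction with $\hat X$ and $L^*$, starting from $u\in\mathcal C$, gives backward martingales $\hat M^n(u)$, $u\in\mathcal H^1$, which also satisfy (5). Before rescaling, these martingales are additive functionals of $X$ or $\hat X$. The martingale invariance principle therefore applies to both.

If $g=(n^{-1}-L)^{-1}G$, then $-Lg=G-g/n$. So (4) and stationarity give
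$$\|S^n(G)_t-M^n(g)_t\|_{L^2(\mathbb P)}\le3n^{-1/2}\|g\|\qquad(t\le1). \tag{6}$$
If moreover $\|G\|_{-1}<\infty$, then (1) gives
$$n^{-1}\|g\|^2+\|g\|_1^2=\pi(G\cdot g)\le\|G\|_{-1}\|g\|_1.$$
Thus $\|g\|_1$ and $n^{-1/2}\|g\|$ are both at most $\|G\|_{-1}$. By (5) and (6),
$$\|S^n(G)_t\|_{L^2(\mathbb P)}\le5\|G\|_{-1}\qquad(t\le1). \tag{7}$$

By the Riesz theorem there is $\Psi\in\mathcal H^1$ with $\|\Psi\|_1=\kappa$ and $\pi(F\cdot v)=\langle\Psi,v\rangle_1$ for all $v\in\mathcal C$. Put
$$A^n=\tfrac12M^n(\Psi),\qquad \hat A^n=\tfrac12\hat M^n(\Psi).$$
By (5), $\mathbb E|A_1^n|^2=\mathbb E|\hat A^n_1|^2=\kappa^2/2$.

**Lemma 2.** *For $0\le s\le t\le1$, almost surely $Z^n_{s,t}=A^n_{s,t}+\hat A^n_{1-t,1-s}$.*

*Proof.* For $u\in\mathcal C$, the boundary terms of the forward and backward martingales cancel, so
$$Z^n_{s,t}-\tfrac12M^n(u)_{s,t}-\tfrac12\hat M^n(u)_{1-t,1-s}=S^n(F+L_Su)_{s,t}.$$
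By the choice of $\Psi$, we have $\|F+L_Su\|_{-1}=\|\Psi-u\|_1$. Let $u\to\Psi$ in $\mathcal H^1$, and use (5) and (7). ∎

**Proposition 3.** *Let $Y=S^n(G)$ with $G\in L^2(\pi;\mathbb R^d)$, and let $\alpha,\beta>0$. Then:*

*(a) $\mathbb EN_\beta(Z^n)\le16\kappa^2/\beta^2$.*

*(b) $N_{9\alpha\beta}(I(Y,Z^n))\le3N_\alpha(Y)+\xi$ for a random variable $\xi\ge0$ with $\mathbb E\xi\le10\kappa^2/\beta^2$.*

*Proof.* (a) By Lemma 2 and (3), $N_\beta(Z^n)\le N_{\beta/2}(A^n)+N_{\beta/2}(\hat A^n)$. Apply Lemma 1(a).

(b) The process $Y$ is forward adapted, and $\hat Y_t=Y_{1-t,1}$ is backward adapted. Both are absolutely continuous. For such integrands, integration by parts gives $I(Y,W)_{s,t}=\int_s^t\dot Y_r\otimes W_{r,t}\,dr$. By Lemma 2 and Fubini's theorem, almost surely, for almost every $r\in[s,t]$,
$$Z^n_{r,t}=A^n_{r,t}-\hat A^n_{1-r,1-s}+\hat A^n_{1-t,1-s}.$$
Integrating against $\dot Y_r\,dr$ gives
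$$I(Y,Z^n)_{s,t}=I(Y,A^n)_{s,t}-I(\hat Y,\hat A^n)_{1-t,1-s}+Y_{s,t}\otimes\hat A^n_{1-t,1-s}.$$
Use (3) with thresholds $4\alpha\beta$, $4\alpha\beta$ and $\alpha\beta$. Lemma 1(b) applies to the first two terms, and $N_\alpha(\hat Y)=N_\alpha(Y)$. The third term contributes at most $N_\alpha(Y)+N_\beta(\hat A^n)$. The three remainders have total expectation at most $(4+4+2)\kappa^2/\beta^2$. ∎

## 4. Convergence in the uniform topology

By (1) and (2), the limit $D=\lim_{\lambda\downarrow0}\pi(\Phi_\lambda\otimes F)$ exists. Substitute $L\Phi_\lambda=\lambda\Phi_\lambda-F$ in the definitions of $\Gamma$ and $\Sigma$, and use $\lambda\|\Phi_\lambda\|^2\to0$. This shows that $\Gamma$ exists and that
$$\Gamma=\tfrac12(D^{\mathsf T}-D),\qquad \Sigma=D+D^{\mathsf T}. \tag{8}$$

In this section, $o(1)$ denotes a process whose supremum norm on $[0,1]$ tends to zero in probability as $n\to\infty$.

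**Step 1: the path.** By (2), (5) and (6), for each $t\le1$,
$$\|Z^n_t-M^n(\Phi)_t\|_{L^2(\mathbb P)}\le3n^{-1/2}\|\Phi_{1/n}\|+\sqrt2\,\|\Phi_{1/n}-\Phi\|_1\longrightarrow0.$$
By the martingale invariance principle, $M^n(\Phi)\Rightarrow B$, and $A^n$ and $\hat A^n$ also have continuous limits in law. So each of these three sequences, written $x^n$, satisfies
$$\lim_{h\downarrow0}\limsup_n\mathbb P\Big(\sup_{|t-s|\le h}|x^n_t-x^n_s|>\varepsilon\Big)=0\qquad(\varepsilon>0). \tag{9}$$
By Lemma 2, $Z^n$ satisfies (9) too. Comparing $Z^n$ and $M^n(\Phi)$ on a fine grid now gives $Z^n=M^n(\Phi)+o(1)$. In particular, $Z^n\Rightarrow B$ in $C([0,1];\mathbb R^d)$.

**Step 2: the correction.** Fix $\lambda>0$. By (4) and Doob's inequality, the stationary process $\Phi_\lambda(X_t)$ has a càdlàg modification $U$ with $U^*=\sup_{t\le1}|U_t|\in L^2(\mathbb P)$. Put $Q^{n,\lambda}_t=n^{-1/2}U_{nt}$. Then
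$$Q^{n,\lambda}=o(1),\qquad \int_0^tQ^{n,\lambda}_r\otimes dZ^n_r=t\,\pi(\Phi_\lambda\otimes F)+o(1). \tag{10}$$
The first statement follows from a union bound, since $(n+1)\mathbb P(U^*>\varepsilon\sqrt n)\to0$. The integral in the second equals $n^{-1}\int_0^{nt}(\Phi_\lambda\otimes F)(X_r)\,dr$, so Birkhoff's theorem applies. The convergence is uniform in $t$, because a continuous function $f$ with $f(r)/r\to0$ satisfies $n^{-1}\sup_{r\le n}|f(r)|\to0$.

Choose $\lambda_n\to0$ so slowly that (10) remains true with $\lambda=\lambda_n$. Put
$$Q^n=Q^{n,\lambda_n},\qquad W^n=M^n(\Phi_{\lambda_n}),\qquad Y^n=S^n(\lambda_n\Phi_{\lambda_n}).$$
Then (4) reads
$$Z^n=W^n+Y^n+Q^n_0-Q^n. \tag{11}$$
By (2), (5) and Doob's inequality, $W^n=M^n(\Phi)+o(1)$. Step 1 gives $W^n=Z^n+o(1)$, and so $Y^n=o(1)$ by (11).

Proposition 3(b), with $\alpha=\varepsilon/(9\beta)$, and Markov's inequality give
$$\mathbb P\big(V_\infty(I(Y^n,Z^n))>\varepsilon\big)\le\mathbb P\big(V_\infty(Y^n)>\alpha\big)+10\kappa^2/\beta^2.$$
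Letting $n\to\infty$ and then $\beta\to\infty$ shows that $\int_0^\cdot Y^n\otimes dZ^n=o(1)$.

Now integrate (11) against $dZ^n$. Use (10) for the two $Q^n$ terms, and integrate the $W^n$ term by parts. Since $Z^n$ is continuous and of finite variation, there is no bracket term, and
$$\mathbb Z^n_{0,t}=Z^n_t\otimes Z^n_t-\int_0^tdW^n_r\otimes Z^n_r-tD+o(1). \tag{12}$$

**Step 3: Riemann sums.** For $m\ge1$, define a continuous map on continuous paths by
$$R_m(z)_t=\sum_{k=0}^{m-1}z_{t\wedge\frac km,\;t\wedge\frac{k+1}m}\otimes z_{k/m}.$$
Put $H_r=Z^n_{k/m,r}$ for $k/m<r\le(k+1)/m$. For fixed $m$, the Itô integral in (12) equals
$$R_m(Z^n)_t+\int_0^tdW^n_r\otimes H_r+o(1).$$
Stop when the left-continuous process $|H|$ first exceeds $\alpha$. Doob's inequality and the Itô isometry give
$$\mathbb P\Big(\sup_{t\le1}\Big|\int_0^tdW^n_r\otimes H_r\Big|>\varepsilon\Big)\le\mathbb P\Big(\sup_{r\le1}|H_r|>\alpha\Big)+\frac{2\alpha^2\|\Phi_{\lambda_n}\|_1^2}{\varepsilon^2}.$$
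By (9), this bound vanishes when we let $n\to\infty$, then $m\to\infty$, then $\alpha\to0$.

For fixed $m$ we have $(Z^n,R_m(Z^n))\Rightarrow(B,R_m(B))$. As $m\to\infty$, $R_m(B)\to\int_0^\cdot dB\otimes B$ uniformly in probability. By the usual approximation criterion for weak convergence [Bil, Theorem 3.2], $(Z^n,\mathbb Z^n_{0,\cdot})$ therefore converges in law in the uniform topology. The limit has first component $B$ and second component
$$B_t\otimes B_t-\int_0^tdB\otimes B-tD=\int_0^tB\otimes\circ\,dB+t\big(\tfrac12\Sigma-D\big)=\mathbb B_{0,t},$$
by Itô's formula and (8). By Chen's relation, $\mathbf Z^n\Rightarrow\mathbf B$ in the topology of uniform convergence in $(s,t)$.

## 5. Convergence in $p$-variation

Fix $2<q<p$, and write $|\mathbf x|_{s,t}=|x_{s,t}|+|\mathbb X_{s,t}|^{1/2}$. Proposition 3, with $Y=Z^n$ and $\alpha=\beta=\delta$, gives
$$\mathbb EN_{4\delta}(|\mathbf Z^n|)\le\mathbb EN_\delta(Z^n)+\mathbb EN_{9\delta^2}(\mathbb Z^n)\le74\kappa^2/\delta^2\qquad(\delta>0). \tag{13}$$
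So $V_\infty(|\mathbf Z^n|)\le R$ outside an event of probability at most $C\kappa^2R^{-2}$. When $V_\infty(|\mathbf Z^n|)\le R$, sorting the intervals of a partition by the size of $|\mathbf Z^n|_{s,t}$ gives
$$V_q(|\mathbf Z^n|)^q\le\sum_{j\ge0}(2^{-j}R)^q\,N_{2^{-j-1}R}(|\mathbf Z^n|).$$
By (13), this sum has expectation at most $C\kappa^2R^{q-2}\sum_{j\ge0}2^{-j(q-2)}$. Markov's inequality yields
$$\sup_n\mathbb P(\mathbf Z^n\notin\mathcal K_R)\le C_q\kappa^2R^{-2},\qquad\text{where }\ \mathcal K_R=\{\mathbf x:V_q(|\mathbf x|)\le R\}. \tag{14}$$

The set $\mathcal K_R$ is closed in the uniform topology. By Section 4 and the portmanteau theorem, (14) also holds for $\mathbf B$.

On $\mathcal K_R$ the uniform and $p$-variation topologies coincide. This follows from the inequality $V_b(\Xi)^b\le V_\infty(\Xi)^{b-a}V_a(\Xi)^a$, applied to differences with $(a,b)=(q,p)$ and $(a,b)=(q/2,p/2)$.

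Let $\mathcal A$ be a closed subset of the $p$-variation rough path space. Then each $\mathcal A\cap\mathcal K_R$ is uniformly closed, which also shows that $\{\mathbf Z^n\in\mathcal A\}$ and $\{\mathbf B\in\mathcal A\}$ are measurable. By Section 4 and (14),
$$\limsup_n\mathbb P(\mathbf Z^n\in\mathcal A)\le\limsup_n\mathbb P(\mathbf Z^n\in\mathcal A\cap\mathcal K_R)+\frac{C_q\kappa^2}{R^2}\le\mathbb P(\mathbf B\in\mathcal A)+\frac{C_q\kappa^2}{R^2}.$$
Let $R\to\infty$. The portmanteau theorem gives $\mathbf Z^n\Rightarrow\mathbf B$ in the $p$-variation topology, which proves the theorem. ∎
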